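\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\S{{\bf S}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title{The Neuwirth conjecture for $(1,1)$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-trivial $(1,1)$-knot in $\S^3$ satisfies the
Neuwirth conjecture: it is a non-separating curve on a closed surface
which meets the knot exterior in an essential surface. The closed surface
is a Heegaard surface, made of parallel tori joined by tubes, and it is
read off from a polygon in the universal cover of the punctured plane. As
a consequence, every $(1,1)$-knot which is not a torus knot has an
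integral surgery containing a separating incompressible surface.\\
\\
{\it Mathematics Subject Classification 2020:} Primary 57K10; Secondary
57K30, 20F65.
\end{abstract}

\section{Introduction and preliminaries}

A knot in $\S^3$ is a {\it $(1,1)$-knot} if it meets each solid torus of a
genus one Heegaard splitting in a single boundary-parallel arc. Torus
knots and two-bridge knots are the basic examples, and the class is
central in the study of Dehn surgery and of cyclic branched coverings.
Cattabriga and Mulazzani \cite{CM} encoded these knots by words in a free
group of rank two, a subgroup of the mapping class group of the twice
punctured torus. Here we use this kind of encoding to answer, for the
whole class, a question asked by Neuwirth in 1964.

Let $K$ be a knot with exterior $E(K)$. A {\it Neuwirth surface} for $K$
is a closed connected surface $S\subset\S^3$ containing $K$, such that
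$S-K$ is connected and $S\cap E(K)$ is incompressible and
boundary-incompressible. The {\it Neuwirth conjecture} \cite{N} states
that every non-trivial knot has one.

Culler and Shalen \cite{CS} proved that every non-trivial knot exterior
contains a separating essential surface with boundary, but they have no
control on the number of boundary curves. The conjecture itself is known
for torus knots and, by Aumann's work \cite{A}, for alternating knots.
Ozawa and Rubinstein \cite{OR} proved it for Montesinos knots and for
several other classes, and Eudave-Mu\~noz and Fr\'{\i}as \cite{EF} for a
family of satellite knots. The usual method is to double a non-orientable
essential spanning surface; Dunfield \cite{D} showed that such a surface
need not exist. Alternating $(1,1)$-knots are two-bridge or Montesinos
knots \cite{L}, and to our knowledge the case of a general $(1,1)$-knot
has remained open.

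\begin{theorem}\label{main}
Every non-trivial $(1,1)$-knot in $\S^3$ has a Neuwirth surface, which can
be chosen to be a Heegaard surface of $\S^3$.
\end{theorem}

The surfaces we use are parallel tori joined by tubes. They appear in the
level positions of Cho, McCullough and Seo \cite{CMS} and, in a related
form, in the work of Eudave-Mu\~noz \cite{E}. Describing surfaces by edge
paths goes back to Hatcher and Thurston \cite{HT}, and shortest arcs in
the punctured plane have been used by Fr\'{\i}as \cite{F} to parametrize
$(1,1)$-knots. The new ingredients are a local criterion for such a
surface to be essential, and a construction which meets the criterion for
every non-trivial $(1,1)$-knot. We do not settle the conjecture for
arbitrary knots, nor for the remaining knots of tunnel number one.

In Section \ref{plane} we describe a $(1,1)$-knot by two points of a
CAT(0) square complex. In Section \ref{levels} we associate a surface to
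each polygon joining them, and prove the criterion. In Section
\ref{reduced} we construct a polygon which satisfies it. Section
\ref{last} contains examples and consequences.

We say that a simple closed curve on the boundary of a handlebody $W$
{\it blocks} $W$ if every compressing disk of $W$ meets it in at least two
points. Suppose that $K$ is a non-separating curve on a Heegaard surface
$S$, and blocks both handlebodies. Then $S$ is a Neuwirth surface. Indeed,
no disk of $S$ contains $K$, so a compressing disk for $S\cap E(K)$ would
compress $S$ without meeting $K$. Moreover, a connected orientable
incompressible surface in $E(K)$ is boundary-incompressible unless it is a
boundary-parallel annulus, and in that case some compressing disk of $S$
would meet $K$ once.

\section{$\mathbf{(1,1)}$-knots and the punctured plane}\label{plane}

Put $T=\R^2/\Z^2$ and write $\S^3=H\cup(T\times[0,1])\cup H'$. The solid
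tori are attached so that the horizontal circles of $T\times\{0\}$ are
meridians of $H$, and the vertical circles of $T\times\{1\}$ are meridians
of $H'$. Let $d:[0,1]\to T$ be a smooth path with $d^{-1}(0)=\{0,1\}$ and
non-zero velocity at both ends. The segment $\{0\}\times[0,1]$ and the
graph of $d$ form a knot $K(d)$.

\begin{lemma}\label{difference}
A knot which is the union of the graphs of two paths $u,v:[0,1]\to T$,
agreeing only at $0$ and $1$, is equivalent to $K(v-u)$. Every
$(1,1)$-knot has this form.
\end{lemma}
\begin{proof}
The map $(x,t)\mapsto(x-u(t),t)$ is a translation on each boundary torus,
so it extends to an orientation-preserving homeomorphism of $\S^3$. Given
a $(1,1)$-knot, push its two arcs into $T\times\{0\}$ and $T\times\{1\}$,
joining them by two vertical segments. Then tilt each arc so that its
midpoint is its only critical point.
\end{proof}

The path $d$ records the motion of one puncture relative to the other. It
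plays the role of the word in the generators $\tau_m,\tau_l$ of \cite{CM}.

Let $X$ be the metric completion of the universal cover of $\R^2-\Z^2$.
We call the added points {\it cusps}. The space $X$ is a complex of unit
squares, and the link of each cusp is a line. Hence $X$ is CAT(0), and a
path is geodesic if and only if it is straight away from the cusps and
makes an angle of at least $\pi$ at each cusp (see \cite[Ch. II.5]{BH}).

The path $d$ lifts to a path in $X$ from a cusp $p$ to a cusp $q$, with no
cusp in its interior. The complement of the cusps is simply connected, so
any two such paths are homotopic through such paths, the directions at the
ends being allowed to rotate. This gives an isotopy of the knots, and we
can write $K(p,q)$ for $K(d)$. The knot $K(p,p)$ is trivial.

We call the sides of the squares {\it gaps}. A {\it horizontal strip} is a
maximal horizontal row of squares; it is convex and isometric to
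$\R\times[0,1]$. A {\it horizontal tree} is a component of the union of
the horizontal gaps. The two boundary lines of a horizontal strip lie in
different horizontal trees. Vertical strips and trees are defined in the
same way.

Each gap separates $X$. Therefore the squares are the vertices of a tree,
two squares being adjacent if they share a gap. Likewise the horizontal
strips are the vertices of a tree, two strips being adjacent if they share
a gap. In the latter, the strips containing a given cusp form a line. The
strips meeting a given horizontal tree $A$ form a subtree, all of whose
connecting gaps lie in $A$.

\section{Level surfaces}\label{levels}

An {\it edge} is a straight segment of $X$ which joins two cusps and has
no cusp in its interior. It projects to a primitive vector $(a,b)$; we
call $|a|$ its {\it width} and $|b|$ its {\it height}. A {\it polygon} is
a sequence of cusps $p_0,\ldots,p_n$, with $n\ge1$, in which $p_{i-1}$ and
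$p_i$ are joined by an edge. We denote the vector of this edge by $c_i$.
For $0<i<n$, let $\theta_i\in\R$ be the signed angle at $p_i$, measured in
the link from the edge $p_ip_{i-1}$ to the edge $p_ip_{i+1}$.

Choose points $o_0,\ldots,o_n\in T$ such that $o_{i-1}$ and $o_i$ are
distinct points of a closed geodesic $C_i$ with direction $c_i$. Choose
levels $0<t_1<\cdots<t_n<1$, and put $T_i=T\times\{t_i\}$. For $0<i<n$,
let $D_i$ be a small round disk centred at $o_i$. Remove its interior from
$T_i$ and $T_{i+1}$, and add the tube $\partial D_i\times[t_i,t_{i+1}]$.
The result is a closed surface $S$ of genus $n$.

Draw a knot $K$ on $S$ as follows. On $T_i$ it consists of the part of
$C_i$ outside the removed disks. On the $i$-th tube it consists of two
diametrically opposite helices, which rotate through the angle $\theta_i$.
After tilting the levels, $K$ is the union of two graphs. They cross $T_i$
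from $o_{i-1}$ to $o_i$, in opposite directions along $C_i$, so their
difference moves by $c_i$. In the $i$-th tube their difference turns
through $\theta_i$. Thus $K=K(p_0,p_n)$ by Lemma \ref{difference}. The
curve $K$ is non-separating, since a suitable closed curve on $T_1$
crosses it exactly once.

\begin{lemma}\label{moves}
The knot $K(p,q)$ only depends on the horizontal tree containing $p$ and
the vertical tree containing $q$. If these trees meet, it is trivial.
\end{lemma}
\begin{proof}
Let $p'$ be joined to $p$ by a horizontal gap, and take a polygon
$p',p,\ldots,q$. Then $C_1$ is horizontal, so it bounds a disk below
$T_1$. If this is the only edge, the knot is trivial. Otherwise, slide
$K\cap T_1$ across that disk to a diameter of $D_1$, and retract the
resulting arc up the first tube. We obtain the knot of the polygon
$p,\ldots,q$. The other end is treated in the same way.
\end{proof}

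We say that the corner at $p_i$ is {\it reduced} if one of the following
conditions holds:
\begin{itemize}
\item[a)] $|\theta_i|\ge\pi$;
\item[b)] both edges at $p_i$ run into the same horizontal or vertical
strip, and leave it through interior points of two different gaps.
\end{itemize}
A polygon is {\it reduced} if all its corners are reduced, its first edge
has height at least two, and its last edge has width at least two.

For $0<i<n$, let $R_i=(T-{\rm int}\,D_i)\times[t_i,t_{i+1}]$, which is a
handlebody of genus two. Let $\gamma_i\subset\partial R_i$ be the closed
curve formed by $C_i-{\rm int}\,D_i$, by $C_{i+1}-{\rm int}\,D_i$, and by
the two helices on the $i$-th tube.

\begin{lemma}\label{corner}
If the corner at $p_i$ is reduced, then $\gamma_i$ blocks $R_i$.
\end{lemma}
\begin{proof}
Suppose that some compressing disk meets $\gamma_i$ at most once. Then
$\gamma_i$ is a power, possibly trivial, of a primitive element of the
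free group $\pi_1(R_i)=\pi_1(T-\{o_i\})$. By Nielsen's theorem (see
\cite{OZ}), it is either null-homotopic or homotopic to a multiple of a
straight closed geodesic of $T$ avoiding $o_i$.

On the other hand, the projection of $\gamma_i$ to $T-\{o_i\}$ follows
$c_i$, turns through $\theta_i$, follows $c_{i+1}$, and turns through
$-\theta_i$. So it corresponds to an infinite periodic polygon $\Gamma$ in
$X$, with edges alternately $c_i,c_{i+1}$ and angles alternately
$\theta_i,-\theta_i$.

In case a), $\Gamma$ is a geodesic line, and is an axis of the covering
transformation given by $\gamma_i$. In particular this transformation is
non-trivial, so it also has a straight axis avoiding the cusps. By the
flat strip theorem \cite[II.2.13]{BH}, the two axes bound a flat band. At
each corner of $\Gamma$ the band fills the angle between the two edges.
Since it lies on one side of $\Gamma$, all the angles have the same sign,
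a contradiction.

In case b), say the strip is horizontal. Use the basis $x,y$ of the free
group in which $x^{\pm1}$ records a crossing of a horizontal gap, and
$y^{\pm1}$ a crossing of a vertical gap. The edge $c_i$ crosses horizontal
gaps at least once, always in the same direction. The edge $c_{i+1}$ does
the same in the opposite direction, and no horizontal gap is crossed at
the corners. The two crossings next to a corner with angle $\theta_i$ take
place in different gaps, so they do not cancel. The other corners are
congruent to this one by a point reflection, so there is no cancellation
there either. Hence the cyclically reduced word of $\gamma_i$ contains
both $x$ and $x^{-1}$. This is impossible for the trivial loop and for a
multiple of a straight geodesic.
\end{proof}

The next result is a standard outermost arc argument.

\begin{lemma}\label{sum}
Let a disk $E$ split a handlebody $W$ into handlebodies $W_1,W_2$ of
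positive genus. Let $\gamma\subset\partial W$ be a simple closed curve
meeting $\partial E$ transversally in two points, and let $\delta_j$ be
$\gamma\cap W_j$ closed up by an arc of $E$. If $\delta_j$ blocks $W_j$
for $j=1,2$, then $\gamma$ blocks $W$.
\end{lemma}
\begin{proof}
First we note the following fact. If a properly embedded disk of $W_j$
meets $\delta_j$ at most once, then its boundary bounds a disk
$\Delta\subset\partial W_j$ disjoint from $\delta_j$. Indeed, some disk
$\Delta$ exists because $\delta_j$ blocks $W_j$. By parity
$\partial\Delta$ misses $\delta_j$, and a blocking curve cannot lie inside
a disk.

Suppose that a compressing disk $D$ of $W$ meets $\gamma$ at most once,
and choose it so that $D\cap E$ has the least number of components. Then
$D\cap E$ contains no circles. If it is empty, the fact above gives a disk
$\Delta$ which misses $E$, so $D$ is inessential in $W$.

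Otherwise $D$ has at least two outermost subdisks. One of them, say
$D'\subset W_j$, misses $\gamma$. We can choose the closing arc of
$\delta_j$ so that it meets the arc $D'\cap E$ at most once. Then
$\partial D'$ bounds a disk $\Delta\subset\partial W_j$ disjoint from
$\delta_j$, and $\Delta\cap E$ is one of the two parts into which $D'$
cuts $E$. Pushing the ball bounded by $D'\cup\Delta$ across $E$ reduces
$D\cap E$ without changing $D\cap\gamma$. This contradicts the choice of
$D$.
\end{proof}

\begin{proposition}\label{criterion}
If the polygon is reduced, then $S$ is a Heegaard surface of $\S^3$ and a
Neuwirth surface for $K(p_0,p_n)$.
\end{proposition}
\begin{proof}
Let $R_0$ be the solid torus below $T_1$, and $R_n$ the solid torus above
$T_n$. Put $\gamma_0=C_1$ and $\gamma_n=C_n$. The winding number of
$\gamma_0$ in $R_0$ is the height of the first edge, and that of
$\gamma_n$ in $R_n$ is the width of the last edge. Together with Lemma
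\ref{corner}, this shows that $\gamma_i$ blocks $R_i$ for all
$i=0,\ldots,n$.

The inside of the $i$-th tube joins $R_{i-1}$ to $R_{i+1}$, and its cross
section meets $K$ in two points. So one side of $S$ is the boundary
connected sum of the $R_i$ with $i$ even, and the other is that of the
$R_i$ with $i$ odd. Both are handlebodies. On each side, $K$ is the sum of
the corresponding curves $\gamma_i$, as in Lemma \ref{sum}. Applying that
lemma repeatedly, we see that $K$ blocks both sides.
\end{proof}

\section{Existence of reduced polygons}\label{reduced}

The geodesic between two cusps has reduced corners. The difficulty lies at
its ends: the first edge may have height one, however the first cusp is
chosen in its tree. In that case we zigzag across the tree which contains
the second cusp.

Fix a horizontal tree $A$ and a vertical tree $B$. A horizontal tree
$A'\ne A$ is a {\it neighbour} of $A$ if some horizontal strip $\sigma_0$
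meets both. This strip is unique. Let $N(A)$ be the union of $A$ and its
neighbours.

Every other horizontal strip $\sigma$ meeting $A'$ is reached from
$\sigma_0$ by a unique chain of distinct adjacent strips
$\sigma_0,\sigma_1,\ldots,\sigma_k=\sigma$. The gaps
$e_i=\sigma_{i-1}\cap\sigma_i$ are distinct and lie in $A'$. We call $e_k$
the {\it entrance} of $\sigma$. The {\it back line} of $e_k$ is the
boundary line of $\sigma_{k-1}$ which is not in $A'$. For $k=1$ it lies in
$A$. The same notions are defined for $B$, using vertical objects, which
we mark with a star.

\begin{lemma}\label{zigzag}
Let $e$ be an entrance. Every edge which starts on the back line of $e$
and passes through the interior of $e$ is the last edge of a polygon with
the following properties: it starts in $A$, its corners are reduced, and
its first edge has height at least two.
\end{lemma}
\begin{proof}
Write $e=e_k$ as above, and let $r_{k-1}$ be the first cusp of the given
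edge. For $i=k-1,\ldots,1$, follow the straight segment from $r_i$ through
the midpoint of $e_i$, until it reaches the back line of $e_i$. It arrives
at a cusp $r_{i-1}$ and is an edge of height two. We have $r_0\in A$. At
$r_i$, with $0<i<k$, the two edges run into $\sigma_i$ and leave it
through $e_i$ and $e_{i+1}$, so condition b) holds. If $k=1$, the given
edge is the whole polygon. Its height is at least two because it crosses a
horizontal gap.
\end{proof}

By symmetry, an edge which passes through the interior of an entrance
$e^*$ and ends on its back line can be continued to $B$. The new corners
are reduced and the last edge has width at least two. We call these
extensions {\it zigzags}.

\begin{theorem}\label{existence}
If $A$ and $B$ are disjoint, there is a reduced polygon from a cusp of $A$
to a cusp of $B$.
\end{theorem}
\begin{proof}
We distinguish three cases.

\smallskip
{\it Case 1: $A$ meets $N(B)$, or $B$ meets $N(A)$.}
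By symmetry, assume that a cusp $z\in A$ lies in a neighbour $B'$ of $B$.
Among the vertical strips containing $z$, let $\sigma^*$ be the nearest to
$\sigma_0^*$. The horizontal gap which starts at $z$ and crosses
$\sigma^*$ ends at a cusp $r\in A$. Since $A\cap B=\emptyset$, we have
$\sigma^*\ne\sigma_0^*$. So $\sigma^*$ has an entrance $e^*$, and
$z\notin e^*$ by the choice of $\sigma^*$.

The straight segment from $r$ through the midpoint of $e^*$ reaches the
back line of $e^*$ at a cusp. It is an edge, and its height is at least
three because $z\notin e^*$. Adding a zigzag gives a reduced polygon.

\smallskip
{\it Case 2: $N(A)$ meets $N(B)$, and Case 1 does not apply.}
Some cusp $z$ lies both in a neighbour $A'$ of $A$ and in a neighbour $B'$
of $B$. It does not lie in $\sigma_0$, since otherwise the vertical gap
from $z$ across $\sigma_0$ would end in $A\cap B'$. Similarly
$z\notin\sigma_0^*$.

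Let $\sigma^*$ be the vertical strip containing $z$ which is nearest to
$\sigma_0^*$. Its entrance $e^*$ does not contain $z$. Two squares of
$\sigma^*$ have $z$ as a corner, and their horizontal strips are adjacent.
Let $\sigma$ be the one of these two strips which is nearer to $\sigma_0$.
Then its entrance $e$ is not the gap between the two squares.

Choose coordinates, reflecting if necessary, in which $z=(0,0)$,
$\sigma=\R\times[0,1]$ and $\sigma^*=[0,1]\times\R$. Then
$$e=[i,i+1]\times\{0\},\quad i\ne0,\qquad
e^*=\{0\}\times[j,j+1],\quad j\ne0,-1.$$
From the cusp $r=(1,1)$ draw the edges through the midpoints of $e$ and
$e^*$. They end on the two back lines, and their vectors are $(2i-1,-2)$
and $(-2,2j-1)$. We examine the corner at $r$.
\begin{itemize}
\item If $i<0$, the two edges leave $\sigma^*$ through $\{0\}\times[0,1]$
and $e^*$, so b) holds.
\item If $j<0$, they leave $\sigma$ through $e$ and $[0,1]\times\{0\}$, so
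b) holds.
\item If $i,j>0$ and $(2i-1)(2j-1)\ge4$, the angle between them is at
least $\pi$, so a) holds.
\end{itemize}
In these cases, adding a zigzag at each end gives a reduced polygon.

There remain the pairs $(i,j)=(1,1),(1,2),(2,1)$. For these we use,
respectively, the single edge
$$(3,-1)\to(-1,2),\qquad (2,-1)\to(-1,4),\qquad (4,-1)\to(-1,2).$$
Each of them starts on the back line of $e$ and crosses the interior of
$e$. It enters the square $[0,1]^2$ through its right side and leaves it
through its top. Then it crosses the interior of $e^*$ and ends on the
back line of $e^*$. Again the two zigzags complete it to a reduced
polygon.

\smallskip
{\it Case 3: $N(A)$ and $N(B)$ are disjoint.}
Let $Z$ be the union of the horizontal strips meeting $N(A)$, and $Z^*$
the union of the vertical strips meeting $N(B)$. A square belonging to
both would have a horizontal side in $N(A)$ and a vertical side in $N(B)$,
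and these sides would meet. So $Z$ and $Z^*$ are disjoint subtrees of the
tree of squares.

The path from $Z$ to $Z^*$ in that tree leaves $Z$ across a gap $f$. This
gap is horizontal and does not lie in $N(A)$, since otherwise the next
square would belong to $Z$. Hence the horizontal strip $\sigma\subset Z$
containing $f$ does not meet $A$, and its other boundary line lies in a
neighbour of $A$. Let $e$ be the entrance of $\sigma$. Define $e^*$
symmetrically.

Choose coordinates on $\sigma$ and on the preceding strip so that the back
line of $e$ is $\R\times\{0\}$, and
$$e=[0,1]\times\{1\},\qquad f=[a,a+1]\times\{2\}.$$
Consider the two cusps $u_i=(i-a,0)$, for $i=0,1$. Let $v\in Z^*$. The
geodesic from $u_i$ to $v$ passes through a point $(a+t,2)$ of $f$, with
$0\le t\le1$. The straight segment from $u_i$ to this point passes through
$((i+t)/2,1)\in e$. So it lies in the two strips, and it is the initial
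part of the geodesic. It crosses the interior of $e$ unless $t=i$. In that
case its direction is $(a,1)$, and we say that $u_i$ {\it fails} for $v$.

Let $\varphi\in(0,\pi)$ be the angle between $(1,0)$ and $(a,1)$, and let
$\rho$ be the distance of $X$. If $u_0$ fails for $v$, the CAT(0) law of
cosines \cite[II.1.9]{BH} gives
$$\rho(u_1,v)^2\ge\rho(u_0,v)^2+1-2\rho(u_0,v)\cos\varphi
>(\rho(u_0,v)-\cos\varphi)^2.$$
Hence $\rho(u_1,v)+\cos\varphi>\rho(u_0,v)$. If $u_1$ fails for $v$, the
same argument with the angle $\pi-\varphi$ gives
$\rho(u_0,v)>\rho(u_1,v)+\cos\varphi$. Therefore $u_i$ does not fail for
$v$ when $i$ maximizes $\rho(u_i,v)+i\cos\varphi$.

Define symmetrically two cusps $v_0,v_1$ on the back line of $e^*$, and an
angle $\varphi^*$. Note that $u_0,u_1\in Z$ and $v_0,v_1\in Z^*$. Choose
$i,j\in\{0,1\}$ maximizing
$$\rho(u_i,v_j)+i\cos\varphi+j\cos\varphi^*.$$
Then neither of $u_i,v_j$ fails for the other. So the geodesic from $u_i$
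to $v_j$ is a polygon whose first edge crosses the interior of $e$, and
whose last edge crosses the interior of $e^*$. Its corners satisfy a).
Adding a zigzag at each end gives a reduced polygon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the knot as $K(p,q)$. Let $A$ be the horizontal tree containing $p$,
and $B$ the vertical tree containing $q$. Since the knot is non-trivial,
they are disjoint by Lemma \ref{moves}. Theorem \ref{existence} gives a
reduced polygon from $A$ to $B$, which represents the same knot by Lemma
\ref{moves}. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Examples and consequences}\label{last}

A polygon with a single edge $(k,h)$ gives the torus knot of type $(k,h)$
on the standard torus. It is reduced exactly when the knot is non-trivial.

For a second example, take the edges $(2,3)$ and $(-2,-1)$, meeting at an
angle smaller than $\pi$. They leave a vertical strip through two adjacent
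gaps, so the polygon is reduced and $S$ has genus two. In suitable bases,
the knot reads $x^3y^2$ in one handlebody and $xyx^{-1}y$ in the other.

\begin{corollary}
Let $K$ be a non-trivial $(1,1)$-knot in $\S^3$, and let $n$ be the number
of edges of a reduced polygon representing it.
\begin{itemize}
\item[i)] The group of $K$ is a non-trivial free product of two free
groups of rank $n$, amalgamated along a free group of rank $2n-1$.
\item[ii)] If $K$ is not a torus knot, then $n\ge2$, and some integral
surgery on $K$ contains a separating closed incompressible surface of
genus $n-1$.
\end{itemize}
\end{corollary}
\begin{proof}
The surface $S\cap E(K)$ has genus $n-1$ and two boundary components. It
is essential and splits $E(K)$ into two handlebodies of genus $n$. This
gives i).

If $n=1$, then $K$ lies on the standard torus. Suppose that $n\ge2$. The
surgery with the framing given by $S$ is the union of the two
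handlebodies, each with a 2-handle attached along $K$. The handle addition
lemma \cite{J} states that, if the complement of a curve in the boundary
of a handlebody of genus at least two is incompressible, then attaching a
2-handle along the curve gives a manifold with incompressible boundary. So
the common boundary of the two pieces, which has genus $n-1$, is
incompressible.
\end{proof}

Finally, Ozawa and Rubinstein \cite{OR} proved that if there is a proper
degree one map $E(K)\to E(K')$ and $K'$ has a Neuwirth surface, then so
does $K$. Hence the conjecture also holds for every knot whose exterior
admits such a map onto the exterior of a non-trivial $(1,1)$-knot.

\end{document}
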